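\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}

\title[Effective Hamiltonians in dilute perforated domains]{Sharp rates for effective Hamiltonians in dilute perforated domains}
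\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the effective Hamiltonian of a convex Hamilton--Jacobi equation with state constraints in a periodically perforated domain of $\R^n$, as the radius $\eta$ of the holes goes to zero. First, we obtain the optimal rate of convergence at each momentum for continuous Hamiltonians, a problem left open by Han, Jing, Mitake and Tran. Then we show that the optimal rate for Tonelli Hamiltonians is $\eta^2$. Finally, we prove that in a homogeneous medium the effect of the holes is of order $\eta^{2n-1}$ in the worst direction and $\eta^{2n}$ in a typical one. For Euclidean motion in a random direction, the rescaled effect converges in distribution to a function of a random lattice.

\smallskip\noindent
\textit{2020 Mathematics Subject Classification: 35B27; 35F21; 37J51; 49L25; 11H06.}
\end{abstract}

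\maketitle
\tableofcontents

\section{Introduction}

Periodic homogenization of Hamilton--Jacobi equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. It describes the large scale behavior of an oscillating Hamiltonian $H(x,p)$ by an effective Hamiltonian $\Hb_0(p)$. If the medium contains impenetrable obstacles, the equation is complemented by the state constraint condition of Soner \cite{Soner}, see also \cite{CDL,Mitake}. For a $\Z^n$-periodic domain $\Omega\subset\R^n$, $n\ge2$, the effective Hamiltonian is then the unique constant $\Hb_\Omega(p)$ for which the cell problem
\begin{equation}\label{eq:cell}
\begin{cases}
H(x,p+D\varphi)\le \Hb_\Omega(p) & \text{in }\Omega,\\
H(x,p+D\varphi)\ge \Hb_\Omega(p) & \text{on }\overline\Omega
\end{cases}
\end{equation}
has a periodic viscosity solution. The qualitative theory can be found in \cite{HI,Alvarez}. The optimal error estimate for convex Hamiltonians is due to Han, Jing, Mitake and Tran \cite{HJMT}.

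This paper deals with the dilute regime, in which the holes are small compared with the period. We write $\Hb_\eta$ for the effective Hamiltonian of
\[
\Omega_\eta=\R^n\setminus(\overline B_\eta+\Z^n)
\]
and we look for the size of the loss
\[
\Delta_\eta(p)=\Hb_0(p)-\Hb_\eta(p)\ge0\qquad\text{as }\eta\to0 .
\]
Holes of other shapes are handled by comparison with balls.

It is known that $\Delta_\eta(p)\to0$. In \cite[Remark 1]{HJMT} it is pointed out that no rate is known for a general convex Hamiltonian. The same paper obtains $\Delta_\eta=O(\eta)$ under the structural condition
\begin{equation}\label{eq:A5}
\min_{p}H(x,p)=H(x,0)=0\qquad\text{for all }x,
\end{equation}
and shows that its estimate is essentially optimal in that class. More recently, Han and Tu \cite{HT} estimated the dependence of $\Hb_\Omega$ on $\Omega$ through the ratio between the Hausdorff distance of two domains and the reach of the boundary. For shrinking balls this ratio does not tend to zero, so their estimate gives no rate here. A related problem, with sparse bumps of finite height in place of holes, was studied by Cardaliaguet, Le Bris and Souganidis \cite{CLS}. Under assumptions on the Mather measure, they proved that for $n\ge2$ the term proportional to the density of the bumps vanishes.

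We begin by answering the question in \cite{HJMT}. Let $H$ be continuous, convex and coercive, with modulus of continuity $\omega$ in $x$. We show that, for every $p$,
\[
\Delta_\eta(p)=O(\eta)\quad\text{if }\Hb_0(p)>\min_q H(0,q),
\qquad \Delta_\eta(p)\le\omega(\eta)\quad\text{otherwise},
\]
and that neither bound can be improved (Theorem~\ref{thm:general} and Example~\ref{ex:sharp}).

For Tonelli Hamiltonians, weak KAM theory gives more. Because of Mather's graph theorem, an orbit of the Mather set can be steered around all the holes by a perturbation of size $\eta$ in the Lipschitz norm. The first variation of the action vanishes, and this yields the optimal estimate (Theorem~\ref{thm:tonelli})
\[
\Delta_\eta(p)\le C\eta^2 .
\]

Our main results concern homogeneous media, such as $H(p)=|p|$ or $H(p)=\frac12|p|^2$. Here the rate depends on the dimension and on the arithmetic of the direction. We prove that (Theorem~\ref{thm:flat})
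\[
c\,\eta^{2n-1}\le\max_{|p|=1}\Delta_\eta(p)\le C\,\eta^{2n-1},
\]
and that $\Delta_\eta(p)=\eta^{2n+o(1)}$ for almost every $p$. So the typical loss is of the order of the \emph{square} of the volume fraction of the holes. It has no expansion of the form $c(p)\eta^{2n}+o(\eta^{2n})$, but it obeys a limit law (Theorem~\ref{thm:law}): for a random unit vector $p$,
\[
\eta^{-2n}\Delta_\eta(p)\longrightarrow\E(\Lambda)\qquad\text{in distribution},
\]
where $\Lambda$ is a random unimodular lattice and $\E(\Lambda)$ is the ergodic constant of a one-dimensional variational problem with obstacles. The probability that $\E(\Lambda)>R$ is comparable to $R^{1-n}$.

These last results rely on ideas from the periodic Lorentz gas. The role of directions close to rational hyperplanes was recognized by Bourgain, Golse and Wennberg \cite{BGW}. The rescaling and the equidistribution theorem used for the limit law are those of Marklof and Str\"ombergsson \cite{MS}. Both works concern the first collision of a straight line, whereas we have to control curves that avoid every obstacle for all time.

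We proceed as follows. Section~\ref{sec:prelim} fixes the notation and collects known facts. General convex Hamiltonians are treated in Section~\ref{sec:general} and Tonelli Hamiltonians in Section~\ref{sec:tonelli}. The sharp rates for homogeneous media are proved in Section~\ref{sec:flat}, and the limit law in Section~\ref{sec:law}. The appendix contains the proof of an approximation lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The following conventions are used throughout.
\begin{itemize}
\item The dimension is $n\ge2$, and $\T^n=\R^n/\Z^n$. We write $x=(x_1,x')\in\R\times\R^{n-1}$.
\item $B_r$ is the open ball with center $0$ and radius $r$. The volume of the unit ball of $\R^d$ is $\beta_d$, with $\beta_0=1$.
\item $\sigma$ is the uniform probability measure on the unit sphere $\Sp$.
\item We always take $0<\eta<1/4$. A curve is \emph{admissible} if it is absolutely continuous and stays in $\overline\Omega_\eta$.
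\item The letters $c$ and $C$ denote positive constants, independent of $\eta$, which may change from line to line.
\end{itemize}

\subsection{Effective Hamiltonians with state constraints}
We always assume {\bf (H1)} below. The other two assumptions are made only where stated.
\begin{itemize}
\item[{\bf (H1)}] $H\in C(\T^n\times\R^n)$ is convex in $p$, and $\min_xH(x,p)\to+\infty$ as $|p|\to\infty$.
\item[{\bf (H2)}] $H$ is a Tonelli Hamiltonian: it is of class $C^2$, superlinear in $p$, and $D^2_{pp}H>0$.
\item[{\bf (H3)}] $H=H(p)$ is of class $C^2$ and $\kappa^{-1}I\le D^2H\le\kappa I$ for some $\kappa\ge1$.
\end{itemize}

If $\Omega$ is periodic and connected with $C^1$ boundary, or $\Omega=\R^n$, then
\begin{equation}\label{eq:infsup}
\Hb_\Omega(p)=\inf_{\varphi\in\Lip(\T^n)}\ \esssup_{x\in\Omega}H(x,p+D\varphi(x)),
\end{equation}
see \cite[Remark 1 and Lemma A.2]{HJMT}. In particular $\Hb_\Omega$ is convex, hence continuous.

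\begin{remark}[Shape of the holes]\label{rem:shape}
The right-hand side of \eqref{eq:infsup} is nondecreasing in $\Omega$. Therefore $\Delta_\eta$ is nondecreasing in $\eta$. Moreover, if $\Omega=\R^n\setminus(K+\Z^n)$ with $K\subset\overline B_\eta$ closed, then $\Hb_0-\Hb_\Omega\le\Delta_\eta$. If $K\supset\overline B_{r\eta}$, then $\Hb_0-\Hb_\Omega\ge\Delta_{r\eta}$. Thus our upper bounds hold for arbitrary holes of radius at most $\eta$, and our lower bounds for all holes containing a ball of comparable size.
\end{remark}

Assume {\bf (H2)} and let $L$ be the Legendre transform of $H$. A solution $\varphi$ of \eqref{eq:cell} in $\Omega_\eta$ satisfies the Lax--Oleinik formula
\[
\varphi(x)=\inf_\gamma\Big\{\varphi(\gamma(0))+\int_0^T\big(L(\gamma,\dot\gamma)-p\cdot\dot\gamma\big)\,dt\Big\}+T\,\Hb_\eta(p),
\]
where $\gamma$ ranges over the admissible curves with $\gamma(T)=x$. We refer to \cite{Mitake} and \cite[Proposition 3.2]{CCMW} for bounded domains, and to \cite[Section 1.2]{HJMT} for periodic ones. Let $a_T$ be the infimum of the above integral over all admissible curves on $[0,T]$. Since $\varphi$ is bounded and $a_{T+T'}\ge a_T+a_{T'}$, we have
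\begin{equation}\label{eq:action}
-\Hb_\eta(p)=\lim_{T\to\infty}\frac{a_T}{T}=\sup_{T>0}\frac{a_T}{T}.
\end{equation}

\subsection{Weak KAM theory on the torus}
We need the following consequence of Mather's compactness and graph theorems, see \cite{Mather} and \cite[Chapters 4 and 5]{Fathi}.

\begin{proposition}[Orbits of the Mather set]\label{prop:mather}
Assume {\bf (H2)} and let $R>0$. There is $V\ge1$ such that, for every $|p|\le R$, the Euler--Lagrange equation of $L$ has a solution $\gamma:\R\to\R^n$ with
\[
\lim_{T\to\infty}\frac1T\int_0^T\big(L(\gamma,\dot\gamma)-p\cdot\dot\gamma\big)\,dt=-\Hb_0(p)
\]
and
\begin{equation}\label{eq:graph}
|\dot\gamma(t)|\le V,\qquad|\dot\gamma(t)-\dot\gamma(s)|\le V|\gamma(t)-\gamma(s)|,\qquad s,t\in\R .
\end{equation}
\end{proposition}

One can take the lift of any orbit in the Mather set of the class $p$. The constant is uniform for $|p|\le R$ because the Lipschitz constant in the graph theorem depends only on $L$ and on a bound for the speed.

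\subsection{Lattices}
For the basic facts we refer to \cite{Cassels}. Minkowski's theorem states that a compact, convex, symmetric subset of $\R^n$ of volume at least $2^n$ contains a nonzero point of $\Z^n$. Dividing by an integer, this point can be taken primitive.

If $m\in\Z^n$ is primitive, then $\Gamma_m=\Z^n\cap m^\perp$ is a lattice of covolume $|m|$ in $m^\perp$. The set $\Z^n$ is the union of translates of $\Gamma_m$, one in each of the \emph{layers}
\[
\Pi_j=\{x:m\cdot x=j\},\qquad j\in\Z .
\]
Every homomorphism $\Gamma_m\to\Z$ has the form $x\mapsto k\cdot x$ with $k\in\Z^n$.

In dimension $d$, the product of the covering radius of a lattice and the length of the shortest nonzero vector of its dual is at most $d$, see \cite{Ban}. We use this in the following form, where from now on $A=2n$.

\begin{proposition}[Transference]\label{prop:transf}
Let $\Gamma$ be a lattice in a Euclidean space of dimension at most $n$. If all nonzero vectors of the dual lattice have length at least $A/\eta$, then every point of the space is within distance $\eta/2$ of $\Gamma$.
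\end{proposition}

Since $\sigma\{v:|m\cdot v|\le s\}\le Cs/|m|$ and $\sum_{0<|m|\le X}|m|^{-1}\le CX^{n-1}$, we have for all $s,X>0$
\begin{equation}\label{eq:count}
\sigma\big\{v:\ |m\cdot v|\le s\text{ for some }m\in\Z^n,\ 0<|m|\le X\big\}\le CsX^{n-1}.
\end{equation}

Finally, let $\mathcal X$ be the space of lattices of covolume one in $\R^n$, with its $SL_n(\R)$-invariant probability measure $\mu$. Convergence $\Lambda_j\to\Lambda$ means that $\Lambda_j=h_j\Lambda$ with $h_j\to I$. Fix a map $O:\Sp\to SO(n)$, smooth except at one point, with $O(v)v=(1,0,\dots,0)$. Put
\[
g_\eta=\operatorname{diag}(\eta^{n-1},\eta^{-1},\dots,\eta^{-1}),\qquad \Lambda_\eta(v)=g_\eta O(v)\Z^n .
\]

\begin{proposition}[Equidistribution, {\cite[Section 5]{MS}}]\label{prop:equi}
Let $\nu\ll\sigma$ be a probability measure. For every bounded continuous $f:\mathcal X\to\R$,
\[
\lim_{\eta\to0}\int_{\Sp}f(\Lambda_\eta(v))\,d\nu(v)=\int_{\mathcal X}f\,d\mu .
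\]
\end{proposition}

\section{General convex Hamiltonians}\label{sec:general}

In this section we only assume {\bf (H1)}. Fix $R>0$ and choose $P>0$ so that
\[
H(x,q)\le1+\max_{y\in\T^n,\ |p|\le R}H(y,p)\quad\Longrightarrow\quad|q|\le P/2 .
\]
In particular, the minimizers of $H(x,\cdot)$ lie in $\overline B_P$. Set
\[
\omega(s)=\max\big\{|H(x,q)-H(y,q)|:\ |x-y|\le s,\ |q|\le P\big\}.
\]

\begin{lemma}[Extension of subsolutions]\label{lem:ext}
Let $|p|\le R$ and $0<\delta<1$. There is a Lipschitz function $u$ such that $u-p\cdot x$ is periodic, $|Du|\le P$ a.e.\ in $\R^n$, and $H(x,Du)\le\Hb_\eta(p)+\delta$ a.e.\ in $\Omega_\eta$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:infsup} provides a function $u$ with the first and the last property. Since $\Hb_\eta(p)\le\max_yH(y,p)$, we have $|Du|\le P/2$ a.e.\ in $\Omega_\eta$. Two points $x,y\in\partial B_\eta$ are joined by an arc of $\partial B_\eta$ of length at most $\frac\pi2|x-y|$. Hence $u$ is $P$-Lipschitz on $\partial B_\eta$. Replace $u$ in $B_\eta$ by a $P$-Lipschitz extension of its boundary values, and modify it in the other holes so that $u-p\cdot x$ stays periodic.
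\end{proof}

Note that \eqref{eq:infsup} implies $\Hb_0(p)\ge h_0:=\min_qH(0,q)$.

\begin{theorem}[Rate of convergence in the general case]\label{thm:general}
Assume {\bf (H1)} and let $|p|\le R$.
\begin{itemize}
\item[($i$)] If $\Hb_0(p)>h_0$, then $\Delta_\eta(p)\le C\eta$ for all small $\eta$, where $C$ depends on $H$ and $p$.
\item[($ii$)] If $\Hb_0(p)=h_0$, then $\Delta_\eta(p)\le\omega(\eta)$.
\item[($iii$)] In both cases $\Delta_\eta(p)\le\omega(s)+C(\eta/s)^n$ for $\eta\le s\le1/4$, where $C$ depends only on $H$ and $R$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u$ be given by Lemma~\ref{lem:ext}, with $u(0)=0$.

We start with ($i$). Let $q_0$ minimize $H(0,\cdot)$, and fix $\rho\in(0,1/4)$ so that
\[
h:=\max_{|x|\le\rho}H(x,q_0)<\Hb_0(p).
\]
Put $f=u-q_0\cdot x$ and let $\hat f=\max\{-2P\eta,\min\{f,2P\eta\}\}$. Then $\hat f=f$ in $B_\eta$. Take a smooth function $0\le\chi\le1$, supported in $B_\rho$, with $\chi=1$ in $B_{\rho/2}$ and $|D\chi|\le3/\rho$. For $\eta<\rho/2$ define
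\[
w(x)=u(x)-\sum_{k\in\Z^n}(\chi\hat f)(x-k).
\]
Then $w-p\cdot x$ is periodic, and $w=q_0\cdot x$ in $B_\eta$. Almost everywhere in $B_\rho$, the gradient $D\hat f$ is either $0$ or $Du-q_0$. So $Dw+\hat fD\chi$ is a convex combination of $Du$ and $q_0$, while $|\hat fD\chi|\le6P\eta/\rho$. The functions $H(x,\cdot)$ are convex, and therefore equi-Lipschitz on $B_{P+1}$. For small $\eta$ it follows that
\[
H(x,Dw)\le\max\{\Hb_\eta(p)+\delta,\,h\}+C\eta/\rho\qquad\text{a.e. in }\R^n .
\]
Using \eqref{eq:infsup} and letting $\delta\to0$, we get $\Hb_0(p)\le\max\{\Hb_\eta(p),h\}+C\eta/\rho$. Once $h+C\eta/\rho<\Hb_0(p)$, the maximum must be $\Hb_\eta(p)$, and ($i$) follows.

For ($ii$), formula \eqref{eq:infsup} gives
\[
\Hb_\eta(p)\ge\max_{x\in\partial B_\eta}\min_qH(x,q)\ge h_0-\omega(\eta).
\]

For ($iii$), let $u_s=u*\zeta_s$, where $\zeta_s$ is a standard mollifier supported in $B_s$. By Jensen's inequality,
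\begin{align*}
H(x,Du_s(x))&\le\omega(s)+\int H(y,Du(y))\,\zeta_s(x-y)\,dy\\
&\le\omega(s)+\Hb_\eta(p)+\delta+C(\eta/s)^n,
\end{align*}
because the holes have mass at most $C(\eta/s)^n$ with respect to $\zeta_s(x-y)\,dy$. We conclude again by \eqref{eq:infsup}.
\end{proof}

\begin{example}[Optimality]\label{ex:sharp}
(1) Let $H(x,q)=\frac12|q|^2-W(x)$, with $W\ge0$ continuous and periodic and $W(0)=0$. Testing \eqref{eq:infsup} with $\varphi=0$, we find $\Hb_0(0)=h_0=0$ and
\begin{equation}\label{eq:mech}
\Delta_\eta(0)\ge\inf_{\Omega_\eta}W .
\end{equation}
The choice $W(x)=\omega_0(\dist(x,\Z^n))$ shows that ($ii$) is optimal for every concave modulus $\omega_0$.

(2) Let $d(x')=\dist(x',\Z^{n-1})$, $p=(1,0,\dots,0)$ and
\[
H(x,q)=\tfrac12q_1^2+\tfrac12(|q'|-1)_+^2-d(x').
\]
Taking $\varphi=0$ gives $\Hb_0(p)\le\frac12$. Averaging in $x_1$ over lines close to $\{x'=0\}$ gives the opposite inequality. So $\Hb_0(p)=\frac12>h_0$. Let $\psi$ be a $1$-periodic Lipschitz function with $|\psi|\le\frac12$ and $\psi'=1$ on $(\eta/2,1-\eta/2)$. Set $b=(\eta/2-d)_+$ and $\varphi(x)=-b(x')\psi(x_1)$. If $x\in\Omega_\eta$ and $b(x')>0$, then $\dist(x_1,\Z)>\eta/2$. Hence, a.e.\ in $\Omega_\eta$,
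\[
H(x,p+D\varphi)=\tfrac12(1-b)^2-d\le\tfrac12-\tfrac b2-d\le\tfrac12-\tfrac\eta4 .
\]
Thus $\Delta_\eta(p)\ge\eta/4$, and ($i$) is optimal even for Hamiltonians that are Lipschitz in $x$.
\end{example}

\begin{remark}
Our constant in ($i$) degenerates as $\Hb_0(p)$ approaches $h_0$. Estimate ($iii$) is uniform but weaker: it gives $\eta^{n/(n+1)}$ if $H$ is Lipschitz in $x$. We do not know whether $\Delta_\eta\le C(\eta+\omega(\eta))$ holds locally uniformly in $p$ under {\bf (H1)} alone.
\end{remark}

\section{Tonelli Hamiltonians}\label{sec:tonelli}

The next lemma makes no assumption on how often, or how slowly, the curve passes near the holes.

\begin{lemma}[Admissible perturbations]\label{lem:weave}
Let $\gamma\in C^1([0,\infty);\R^n)$ satisfy \eqref{eq:graph}. There are $C,\eta_0>0$, depending only on $V$, such that for $\eta<\eta_0$ there exists a Lipschitz curve $z$ with $|z|+|\dot z|\le C\eta$ for which $\gamma+z$ is admissible.
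\end{lemma}

\begin{proof}
Let $\tau=1/(4V)$ and $I_j=[j\tau,(j+1)\tau]$. Let $V_j$ be the maximum of $|\dot\gamma|$ on $I_j$, attained at $t_j$. By \eqref{eq:graph}, $|\dot\gamma(t)-\dot\gamma(t_j)|\le V_j/4$ on $I_j$. Therefore
\begin{equation}\label{eq:straight}
\tfrac34V_j|t-s|\le|\gamma(t)-\gamma(s)|\le V_j|t-s|,\qquad s,t\in I_j .
\end{equation}
Fix $N=2000$ and give $B_{N\eta}$ the uniform probability measure. For $a,b\in B_{N\eta}$, let $z_{a,b}$ be the affine function on $I_j$ going from $a$ to $b$. Call $(a,b)$ \emph{$j$-bad} if $\gamma+z_{a,b}$ meets $\overline B_\eta+\Z^n$ on $I_j$.

\smallskip
\noindent\textbf{I. Bad pairs are rare.} The set $\gamma(I_j)$ has diameter at most $1/4$. So, for small $\eta$, at most one $k\in\Z^n$ is within distance $(N+1)\eta$ of it. If there is none, no pair is $j$-bad. Otherwise, let $J$ be the smallest interval containing all $t\in I_j$ with $|\gamma(t)-k|\le(N+1)\eta$. By \eqref{eq:straight}, $V_j|J|\le6N\eta$.

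Divide $J$ into $6N$ equal intervals. On each of them, both $\gamma$ and $z_{a,b}$ vary by at most $\eta$. Hence a $j$-bad pair satisfies
\[
|\gamma(t)+z_{a,b}(t)-k|\le3\eta
\]
at one of the $6N$ left endpoints $t$. In the convex combination $z_{a,b}(t)$, one of $a,b$ has weight at least $1/2$. Once the other is fixed, this inequality confines it to a ball of radius $6\eta$. So the $j$-bad pairs have probability at most $6N(6/N)^n\le216/N<1/9$.

\smallskip
\noindent\textbf{II. Choice of the nodes.} Call $a$ \emph{$j$-good} if the set of $b$ such that $(a,b)$ is $j$-bad has probability at most $1/3$. By Markov's inequality, the points that are not $j$-good have probability at most $1/3$. Start from a $0$-good point $a_0$. Given a $j$-good point $a_j$, we can then choose a $(j+1)$-good point $a_{j+1}$ such that $(a_j,a_{j+1})$ is not $j$-bad. The curve equal to $z_{a_j,a_{j+1}}$ on each $I_j$ has the required properties.
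\end{proof}

\begin{theorem}[Rate of convergence for Tonelli Hamiltonians]\label{thm:tonelli}
Assume {\bf (H2)} and let $R>0$. There are $C,\eta_0>0$ such that
\[
0\le\Delta_\eta(p)\le C\eta^2\qquad\text{for }|p|\le R,\ \eta<\eta_0 .
\]
The exponent $2$ is optimal in every dimension $n\ge2$.
\end{theorem}

\begin{proof}
Take $\gamma$ from Proposition~\ref{prop:mather} and $z$ from Lemma~\ref{lem:weave}. By Taylor's formula and the Euler--Lagrange equation,
\begin{align*}
&\int_0^T\big(L(\gamma+z,\dot\gamma+\dot z)-L(\gamma,\dot\gamma)-p\cdot\dot z\big)\,dt\\
&\qquad\le\Big[(D_vL(\gamma,\dot\gamma)-p)\cdot z\Big]_0^T+C\int_0^T(|z|^2+|\dot z|^2)\,dt\le C\eta+C\eta^2T .
\end{align*}
Since $\gamma+z$ is admissible, \eqref{eq:action} gives $-\Hb_\eta(p)\le-\Hb_0(p)+C\eta^2$. For optimality, take $W(x)=\sum_i\sin^2(\pi x_i)$ in \eqref{eq:mech}, which yields $\Delta_\eta(0)\ge4\eta^2$.
\end{proof}

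\section{Homogeneous media}\label{sec:flat}

From now on, constants depend only on $n$, and $\eta$ is smaller than a constant depending only on $n$. We denote by $e_\eta$ the loss $\Delta_\eta$ of the Hamiltonian $\frac12|p|^2$. For this Hamiltonian $\Hb_0=H$, so \eqref{eq:action} becomes
\begin{equation}\label{eq:e}
e_\eta(v)=\sup_{T>0}\ \inf_{\gamma}\ \frac1{2T}\int_0^T|\dot\gamma-v|^2\,dt .
\end{equation}
The infimum is taken over admissible curves, and the supremum is also the limit as $T\to\infty$. A change of time shows that $e_\eta(rv)=r^2e_\eta(v)$ for $r\ge0$, so we take $v\in\Sp$. Given $\gamma$, we write $z(t)=\gamma(t)-tv$ and call $\frac12\int|\dot z|^2$ the \emph{energy} of $\gamma$.

\subsection{Upper estimates}
We choose a family of layers almost parallel to $v$. Between two layers there are no holes, so the problem is to cross each layer cheaply. The following lemma finds a place where this can be done.

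\begin{lemma}[Empty translates]\label{lem:empty}
Let $\Gamma$ be a lattice of covolume $M$ in $\R^d$, $d\ge1$. Let $Q$ be a compact, convex, symmetric body with $\vol Q<M/(3^dd!)$. Then for every $x\in\R^d$ there is $y\in2Q$ such that $(x+y+Q)\cap\Gamma=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma\cap(x+3Q)$ is not contained in an affine hyperplane. Then $6Q$ contains $d$ independent vectors of $\Gamma$ and their opposites. Their convex hull has volume at least $2^dM/d!$, contrary to the assumption.

So a nonzero linear form $f$ is constant on $\Gamma\cap(x+3Q)$. Normalize it so that $\max_Qf=f(y_0)=1$, with $y_0\in Q$. The sets $x\pm2y_0+Q$ lie in $x+3Q$, and $f$ maps them to disjoint intervals. One of them therefore misses $\Gamma$.
\end{proof}

Define $A_0$ by $2A_0\beta_{n-1}16^{1-n}=2^n$. Apply Minkowski's theorem to the cylinder
\[
\big\{x:\ |x\cdot v|\le A_0\eta^{n-1},\ |x-(x\cdot v)v|\le1/(16\eta)\big\}.
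\]
For every $v\in\Sp$ we obtain a primitive $m\in\Z^n$ such that
\begin{equation}\label{eq:mink}
|m|\le\frac1{8\eta},\qquad0\le m\cdot v\le A_0\eta^{n-1}.
\end{equation}

\begin{proposition}[Cost of crossing the layers]\label{prop:upper}
If $v\in\Sp$ and $m$ is a primitive vector satisfying \eqref{eq:mink}, then
\[
e_\eta(v)\le C\,\frac{\eta^{2n-1}}{|m|}.
\]
\end{proposition}

\begin{proof}
Put $M=|m|$, $\theta=m\cdot v$ and $\hat m=m/M$. Consecutive layers are at distance $1/M\ge8\eta$. If $\theta=0$, the line $\hat m/(2M)+tv$ is admissible and $e_\eta(v)=0$. Assume that $\theta>0$ and write
\[
v=w+\frac\theta M\hat m,\qquad w\in m^\perp,\quad\tfrac12\le|w|\le1 .
\]

\noindent\textbf{I. A free segment in each layer.} Fix $\alpha=\alpha(n)>0$ with
\[
4\beta_{n-2}\alpha<\frac1{3^{n-1}(n-1)!},\qquad\alpha A_0\le\frac1{10},
\]
and set $\ell=\alpha M\eta^{2-n}$. For small $\eta$ we have $\ell\ge\alpha\ge2\eta$. By \eqref{eq:mink},
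\begin{equation}\label{eq:ell}
\frac{\ell\theta}M\le\frac\eta{10},\qquad\ell\le\frac1{10\,\theta}.
\end{equation}
The body
\[
Q=\{sw+y:\ |s|\le2\ell,\ y\perp m,\ y\perp w,\ |y|\le\eta\}\subset m^\perp
\]
has $(n-1)$-dimensional volume at most $4\beta_{n-2}\alpha M$. The line $tv$ meets $\Pi_j$ at time $t_j=j/\theta$. Lemma~\ref{lem:empty}, applied in $\Pi_j$, gives points
\[
q_j=t_jv+s_jw+y_j\in\Pi_j,\qquad|s_j|\le4\ell,\quad|y_j|\le2\eta,
\]
such that $q_j+Q$ contains no point of $\Z^n$. Since $\eta/|w|\le\ell$, the segment $S_j=[q_j,q_j+\ell w]$ is at distance greater than $\eta$ from $\Z^n\cap\Pi_j$.

\smallskip
\noindent\textbf{II. The curve.} Let $\gamma$ be the piecewise affine curve with nodes
\[
\gamma(t_j+s_j)=q_j-2\eta\hat m,\qquad\gamma(t_j+s_j+\ell)=q_j+\ell w+2\eta\hat m,\qquad j\in\Z .
\]
By \eqref{eq:ell}, these times are in increasing order and each affine piece lasts at least $\ell$.

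The piece crossing $\Pi_j$ projects orthogonally onto $S_j$, and stays at distance at least $6\eta$ from the other layers. The next piece lies between $\Pi_j$ and $\Pi_{j+1}$, at distance at least $2\eta$ from both. So $\gamma$ is admissible.

\smallskip
\noindent\textbf{III. The energy.} At the two nodes with index $j$, the function $z=\gamma-tv$ equals
\[
y_j-2\eta\hat m-s_j\frac\theta M\hat m\qquad\text{and}\qquad y_j+2\eta\hat m-(s_j+\ell)\frac\theta M\hat m .
\]
By \eqref{eq:ell}, both vectors have length at most $5\eta$. Each affine piece thus has energy at most $50\eta^2/\ell$. At most $2\theta T+C$ pieces meet $[0,T]$, so
\[
e_\eta(v)\le\frac{100\,\theta\eta^2}\ell\le\frac{100A_0}\alpha\,\frac{\eta^{2n-1}}M .\qedhere
\]
\end{proof}

\subsection{Lower estimates}
Let $\gamma$ be admissible. Suppose that $t$ and $t+s$ belong to its domain and that $\dist(\gamma(t)+sv,\Z^n)\le\eta/2$. Then $|z(t+s)-z(t)|\ge\eta/2$. By the Cauchy--Schwarz inequality,
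\begin{equation}\label{eq:hit}
\text{the energy of $\gamma$ between $t$ and $t+s$ is at least }\frac{\eta^2}{8|s|}.
\end{equation}

\begin{proposition}[Typical directions]\label{prop:typical}
For every $\delta>0$ we have $\sigma\{e_\eta<\delta\eta^{2n}\}\le C\sqrt\delta$.
\end{proposition}

\begin{proof}
We may assume $\delta\le1/4$. Put $T=\eta^{1-n}/(2\sqrt\delta)\ge1$. By \eqref{eq:count}, outside a set of directions of measure at most $C\sqrt\delta$ there is no $m\in\Z^n$ with $0<|m|\le2A/\eta$ and $|m\cdot v|\le A/T$. Fix such a direction $v$.

Let $G$ be the linear map that multiplies $v$ by $\eta/T$ and fixes $v^\perp$ pointwise. The dual of $G\Z^n$ is $G^{-1}\Z^n$, and by the choice of $v$ it has no nonzero vector shorter than $A/\eta$. By Proposition~\ref{prop:transf}, for every $x\in\R^n$ there is $|s|\le T/2$ with $\dist(x+sv,\Z^n)\le\eta/2$.

Taking $t=T/2$ in \eqref{eq:hit}, we see that every admissible curve on $[0,T]$ has energy at least $\eta^2/(4T)$. Hence $e_\eta(v)\ge\eta^2/(4T^2)=\delta\eta^{2n}$.
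\end{proof}

We now show that Proposition~\ref{prop:upper} is sharp for many directions. Let $a=a(n)\in(0,1)$ be a small constant, to be fixed below. For a primitive $m$ with $|m|\le1/\eta$, let $\Sigma_m$ be the set of $v\in\Sp$ such that
\begin{gather}
a\eta^{n-1}\le m\cdot v\le2a\eta^{n-1},\label{eq:band}\\
\Big|k-\frac{k\cdot v}{m\cdot v}\,m\Big|\ge\frac A\eta\qquad\text{for all }k\in\Z^n\setminus\Z m .\label{eq:nonres}
\end{gather}

\begin{proposition}[Resonant directions]\label{prop:resonant}
If $a$ is small enough, the following statements hold for all primitive $m$ with $|m|\le1/\eta$.
\begin{itemize}
\item[($i$)] $e_\eta(v)\ge c\,\eta^{2n-1}/|m|$ for every $v\in\Sigma_m$.
\item[($ii$)] $\sigma(\Sigma_m)\ge c\,\eta^{n-1}/|m|$.
\item[($iii$)] The sets $\Sigma_m$ are pairwise disjoint.
\end{itemize}
\end{proposition}

\begin{proof}
We write again $M=|m|$ and $\theta=m\cdot v$.

\smallskip
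\noindent\textbf{I. Proof of ($i$).} Let $\pi$ be the orthogonal projection onto $v^\perp$. Since $\theta\ne0$, the set $\pi\Gamma_m$ is a lattice in $v^\perp$. If $\xi$ belongs to its dual, then $x\mapsto\xi\cdot x$ is a homomorphism $\Gamma_m\to\Z$. So $\xi-k\in\R m$ for some $k\in\Z^n$, and $\xi\cdot v=0$ gives $\xi=k-(k\cdot v/\theta)m$. By \eqref{eq:nonres} and Proposition~\ref{prop:transf}, every point of $v^\perp$ is within distance $\eta/2$ of $\pi\Gamma_m$.

Consequently, for each $x\in\Pi_j$ there are $k\in\Z^n\cap\Pi_j$ and $s\in\R$ with $|x+sv-k|\le\eta/2$. Taking the scalar product with $m$, we find
\begin{equation}\label{eq:s}
|s|\le\frac{M\eta}{2\theta}\le\frac1{2\theta}.
\end{equation}

Let $\gamma$ be admissible on $[0,4/\theta]$. If $|m\cdot(z(3/\theta)-z(1/\theta))|\ge1$, its energy is at least $\theta/(4M^2)\ge\eta\theta/(4M)$. Otherwise $m\cdot\gamma$ increases by more than $1$ on $[1/\theta,3/\theta]$, so $\gamma$ meets a layer during this interval. Then \eqref{eq:hit} and \eqref{eq:s} show again that its energy is at least $\eta\theta/(4M)$. By \eqref{eq:e},
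\[
e_\eta(v)\ge\frac{\eta\theta^2}{16M}\ge\frac{a^2}{16}\,\frac{\eta^{2n-1}}M .
\]

\noindent\textbf{II. Proof of ($ii$).} The band \eqref{eq:band} has measure at least $ca\eta^{n-1}/M$. Conditionally on $\theta$, the projection of $v$ onto $m^\perp$ is $ru$, where $r=(1-\theta^2/M^2)^{1/2}\ge1/2$ and $u$ is uniformly distributed on the unit sphere of $m^\perp$. It is enough to show that \eqref{eq:nonres} fails with conditional probability at most $1/2$.

For $k\in\Z^n\setminus\Z m$, let $\bar k$ be the orthogonal projection of $k$ onto $m^\perp$. Since $k\wedge m$ is a nonzero integer bivector, $|\bar k|=|k\wedge m|/M\ge1/M$. Moreover,
\[
\Big|k-\frac{k\cdot v}\theta m\Big|^2=|\bar k|^2+\Big(\frac{Mr}\theta\,\bar k\cdot u\Big)^2 .
\]
So a failure of \eqref{eq:nonres} requires a $\bar k$ with
\begin{equation}\label{eq:fail}
|\bar k|<\frac A\eta,\qquad|\bar k\cdot u|<\frac{4Aa\,\eta^{n-2}}M .
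\end{equation}
If $n=2$, then $|\bar k\cdot u|=|\bar k|\ge1/M$, and \eqref{eq:fail} is impossible for $a\le1/(4A)$.

Let $n\ge3$. For a given $\bar k$, the second inequality in \eqref{eq:fail} has probability at most $Ca\eta^{n-2}/(M|\bar k|)$. Each $\bar k$ is the projection of some $k\in\Z^n$ with $0\le k\cdot m/M<M$. Counting integer points in a cylinder of height $M$ and radius $X\ge1$, we see that at most $CMX^{n-1}$ distinct projections satisfy $|\bar k|\le X$. Hence, summing over distinct projections,
\[
\sum_{0<|\bar k|\le1}\frac1{|\bar k|}\le CM^2,\qquad\sum_{1<|\bar k|<A/\eta}\frac1{|\bar k|}\le CM\eta^{2-n},
\]
where the second bound follows by a dyadic decomposition. The probability of failure is therefore at most $Ca(M\eta^{n-2}+1)\le2Ca$. We fix $a$ so that this is at most $1/2$.

\smallskip
\noindent\textbf{III. Proof of ($iii$).} Suppose $v\in\Sigma_m\cap\Sigma_k$ with $k\ne m$. Both vectors are primitive and have positive scalar product with $v$, so $k\notin\Z m$. By \eqref{eq:band}, the left-hand side of \eqref{eq:nonres} is at most $|k|+2|m|\le3/\eta$. This contradicts $A\ge4$.
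\end{proof}

\subsection{Sharp rates}
We can now combine the two sets of estimates.

\begin{theorem}[Sharp rates in a homogeneous medium]\label{thm:flat}
There are $c,C,\eta_0>0$, depending only on $n$, such that for $\eta<\eta_0$:
\begin{itemize}
\item[($i$)] $c\,\eta^{2n-1}\le\max_{\Sp}e_\eta\le C\,\eta^{2n-1}$;
\item[($ii$)] $\sigma\{e_\eta>R\eta^{2n}\}\le CR^{1-n}$ for all $R>0$;
\item[($iii$)] $\sigma\{e_\eta>R\eta^{2n}\}\ge cR^{1-n}$ for $1\le R\le c/\eta$.
\end{itemize}
Moreover, for almost every $v\in\Sp$ and every $\varepsilon>0$, we have for all small $\eta$
\begin{equation}\label{eq:ae}
\eta^{2n}|\log\eta|^{-2-\varepsilon}\le e_\eta(v)\le\eta^{2n}|\log\eta|^{\frac1{n-1}+\varepsilon}.
\end{equation}
\end{theorem}

\begin{proof}
The upper bound in ($i$) follows from \eqref{eq:mink} and Proposition~\ref{prop:upper}. The lower bound follows from Proposition~\ref{prop:resonant} with $|m|=1$.

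If $e_\eta(v)>R\eta^{2n}$, Proposition~\ref{prop:upper} shows that the vector in \eqref{eq:mink} satisfies $|m|\le C/(R\eta)$. So ($ii$) is a consequence of \eqref{eq:count}.

For $1\le X\le1/\eta$ there are at least $cX^n$ primitive vectors with $|m|\le X$. By Proposition~\ref{prop:resonant}, there is $c_1\in(0,1]$ such that
\[
\sigma\{e_\eta\ge c_1\eta^{2n-1}/X\}\ge c\,(\eta X)^{n-1}.
\]
Taking $X=c_1/(2R\eta)$ gives ($iii$).

Finally, apply the Borel--Cantelli lemma along $\eta=2^{-j}$, using ($ii$) and Proposition~\ref{prop:typical}. This gives \eqref{eq:ae} along that sequence for every $\varepsilon>0$. Since $e_\eta$ is monotone in $\eta$, the estimate extends to all small $\eta$.
\end{proof}

\begin{corollary}[Other homogeneous Hamiltonians]\label{cor:flat}
Under {\bf (H3)},
\[
\kappa^{-1}e_\eta(DH(p))\le\Delta_\eta(p)\le\kappa\,e_\eta(DH(p)),\qquad p\in\R^n .
\]
For $H(p)=|p|$ we have $\Delta_\eta(v)=1-\sqrt{1-2e_\eta(v)}$ on $\Sp$. In both cases, $\max_{|p|\le R}\Delta_\eta(p)$ is of exact order $\eta^{2n-1}$ for every $R>0$, and $\Delta_\eta(p)=\eta^{2n+o(1)}$ for almost every $p$.
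\end{corollary}

\begin{proof}
Under {\bf (H3)} we have $\kappa^{-1}I\le D^2L\le\kappa I$. With $v=DH(p)$, it follows that
\[
\frac1{2\kappa}|w-v|^2\le L(w)-p\cdot w+H(p)\le\frac\kappa2|w-v|^2,\qquad w\in\R^n .
\]
The first claim follows from \eqref{eq:action} and \eqref{eq:e}. The formula for $H(p)=|p|$ is obtained by squaring in \eqref{eq:infsup}.

For the rates, recall that $e_\eta$ is homogeneous of degree two and that $DH$ is a bi-Lipschitz homeomorphism. Thus $DH$ maps $B_R$ onto an open set, whose directions contain a spherical cap, and only the lower bound for the maximum needs an argument when this cap is not the whole sphere. Choose a primitive $m$ such that $m^\perp$ meets the interior of the cap. Inside the band \eqref{eq:band}, the cap has conditional probability bounded below independently of $\eta$. In Step II of Proposition~\ref{prop:resonant}, the probability of failure is zero or at most $2Ca$. Decreasing $a$ according to the cap, we find a direction of $\Sigma_m$ in the cap, and Step I gives the lower bound there.
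\end{proof}

\begin{remark}[Homogenization error]
Let $u^\epsilon$ solve the state constraint Cauchy problem in $\epsilon\Omega_\eta$ with Hamiltonian $H(x/\epsilon,p)$ and bounded Lipschitz datum $g$. Let $u^\eta$ and $u$ solve the effective problems for $\Hb_\eta$ and $\Hb_0$. According to \cite[Remark 1]{HJMT}, $|u^\epsilon-u^\eta|\le C\epsilon$ with $C$ independent of $\eta$. By the comparison principle,
\[
|u^\epsilon(x,t)-u(x,t)|\le C\epsilon+t\max_{|p|\le\Lip(g)}\Delta_\eta(p).
\]
The estimate $C(\epsilon+\eta t)$ of \cite[Theorem 1.2]{HJMT}, proved under \eqref{eq:A5}, thus becomes $C(\epsilon+\eta^2t)$ under {\bf (H2)}. It becomes $C(\epsilon+\eta^{2n-1}t)$ under {\bf (H3)} and for $H(p)=|p|$.
\end{remark}

\section{Convergence in distribution}\label{sec:law}

\subsection{The limit problem}
The map $g_\eta$ sends $B_\eta$ to the ellipsoid
\[
E_\eta=\{(t,y)\in\R\times\R^{n-1}:\ \eta^{-2n}t^2+|y|^2<1\},
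\]
which flattens to a disc as $\eta\to0$. For $\Lambda\in\mathcal X$, we therefore consider the closed set
\[
\D(\Lambda)=\Lambda+\{(0,y):|y|\le1\}.
\]
We call $\lambda_1$ the \emph{time} of the disc centered at $\lambda=(\lambda_1,\lambda')\in\Lambda$.

\begin{definition}[Ergodic constant of a lattice]\label{def:E}
For $S>0$, let $b_S(\Lambda)$ be the infimum of
\[
\frac12\int_{t_0}^{t_0+S}|\dot Y|^2\,dt
\]
over all $t_0\in\R$ and $Y\in H^1([t_0,t_0+S];\R^{n-1})$ such that
\[
|Y(\lambda_1)-\lambda'|\ge1\qquad\text{for all }\lambda\in\Lambda\text{ with }t_0<\lambda_1<t_0+S .
\]
We set $\E(\Lambda)=\sup_{S>0}b_S(\Lambda)/S$.
\end{definition}

Let $\G$ be the set of lattices in $\mathcal X$ that have no nonzero vector with $\lambda_1=0$. Its complement is a countable union of null sets, so $\mu(\G)=1$. For $\Lambda\in\G$, distinct discs have distinct times. This is used in the following lemma, which is proved in Appendix~\ref{sec:app}.

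\begin{lemma}[Periodic almost minimizers]\label{lem:periodic}
Let $\Lambda\in\G$. Then $\E(\Lambda)<\infty$. Moreover, for every $\delta>0$ there is a Lipschitz function $Y:\R\to\R^{n-1}$ whose graph has positive distance from $\D(\Lambda)$, is invariant under translation by some $\lambda\in\Lambda$ with $\lambda_1>0$, and satisfies
\[
\frac1{2\lambda_1}\int_0^{\lambda_1}|\dot Y|^2\,dt\le\E(\Lambda)+\delta .
\]
\end{lemma}

\begin{proposition}[Convergence of the rescaled problems]\label{prop:conv}
The function $\E$ is lower semicontinuous on $\mathcal X$. If $\eta_j\to0$, $v_j\in\Sp$ and $\Lambda_j:=\Lambda_{\eta_j}(v_j)\to\Lambda\in\G$, then
\[
\eta_j^{-2n}e_{\eta_j}(v_j)\to\E(\Lambda).
\]
\end{proposition}

\begin{proof}
To a curve $\gamma$ we associate $X(s)=(X_1(s),Y(s))=g_\eta O(v)\gamma(\eta^{1-n}s)$. Then $\gamma$ is admissible if and only if $X$ avoids $\Lambda_\eta(v)+E_\eta$. Moreover, at corresponding times,
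\[
|\dot\gamma-v|^2=(\dot X_1-1)^2+\eta^{2n}|\dot Y|^2 .
\]
So \eqref{eq:e} becomes
\begin{equation}\label{eq:resc}
\eta^{-2n}e_\eta(v)=\sup_{S>0}\ \inf_X\ \frac1{2S}\int_0^S\Big(\eta^{-2n}(\dot X_1-1)^2+|\dot Y|^2\Big)ds,
\end{equation}
where the infimum is over the curves avoiding $\Lambda_\eta(v)+E_\eta$. The supremum is again a limit.

\smallskip
\noindent\textbf{I. Lower bound.} Suppose that $\eta_j^{-2n}e_{\eta_j}(v_j)\to E<\infty$ along a subsequence, and fix $S$. There are curves $X^j=(X^j_1,Y^j)$ on $[0,S]$, avoiding $\Lambda_j+E_{\eta_j}$, for which the average in \eqref{eq:resc} is at most $E+o(1)$. After a translation by a vector of $\Lambda_j$, the points $X^j(0)$ are bounded. Along a further subsequence, $X^j_1(s)\to t_0+s$ uniformly, and $Y^j\to Y$ uniformly and weakly in $H^1$.

Let $\lambda\in\Lambda$ with $t_0<\lambda_1<t_0+S$, and choose $\lambda^j\in\Lambda_j$ converging to $\lambda$. For large $j$ there is $s_j\to\lambda_1-t_0$ with $X^j_1(s_j)=\lambda^j_1$. Then $|Y^j(s_j)-(\lambda^j)'|\ge1$. Passing to the limit, $Y(\cdot-t_0)$ is a competitor in Definition~\ref{def:E}. Hence $b_S(\Lambda)\le SE$ for every $S$, that is, $\E(\Lambda)\le E$.

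The same argument, applied to graphs of almost minimizers for $b_S$, shows that each $b_S$ is lower semicontinuous on $\mathcal X$. So is their weighted supremum $\E$.

\smallskip
\noindent\textbf{II. Upper bound.} Take $Y$ from Lemma~\ref{lem:periodic}, and let $r>0$ be the distance of its graph from $\D(\Lambda)$. Write $\Lambda_j=h_j\Lambda$ with $h_j\to I$. For large $j$, every point of $h_j^{-1}E_{\eta_j}$ is at distance less than $r$ from the disc centered at $0$. So the curve $t\mapsto h_j(t,Y(t))$ avoids $\Lambda_j+E_{\eta_j}$.

Since $Y$ is Lipschitz, the velocity of this curve is $(1,\dot Y)+o(1)$, uniformly in $t$. The curve is therefore the graph of a Lipschitz function $Y^j$ with periodic derivative, and the mean of $|\dot Y^j|^2$ converges to that of $|\dot Y|^2$. Testing \eqref{eq:resc} with $X(s)=(s,Y^j(s))$, we obtain
\[
\limsup_{j\to\infty}\eta_j^{-2n}e_{\eta_j}(v_j)\le\E(\Lambda)+\delta .
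\]
As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The limit law}

\begin{theorem}[Limit law in a random direction]\label{thm:law}
Let $v$ be distributed according to a probability measure $\nu\ll\sigma$, and let $\Lambda$ be distributed according to $\mu$. Then, as $\eta\to0$,
\[
\eta^{-2n}e_\eta(v)\longrightarrow\E(\Lambda)\qquad\text{in distribution}.
\]
The same limit holds for $\eta^{-2n}\Delta_\eta(v)$ when $H(p)=|p|$. Furthermore:
\begin{itemize}
\item[($i$)] $0<\E<\infty$ almost everywhere, and $cR^{1-n}\le\mu\{\E>R\}\le CR^{1-n}$ for $R\ge1$;
\item[($ii$)] $\limsup_{\eta\to0}\eta^{-2n}e_\eta(v)=\infty$ for almost every $v\in\Sp$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $I\subset\R$ be open. By Proposition~\ref{prop:conv}, every $\Lambda\in\G$ with $\E(\Lambda)\in I$ has an open neighborhood $U$ such that, for all small $\eta$,
\[
\Lambda_\eta(v)\in U\quad\Longrightarrow\quad\eta^{-2n}e_\eta(v)\in I .
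\]
Countably many such neighborhoods $U_1,U_2,\dots$ cover $\G\cap\{\E\in I\}$. By Proposition~\ref{prop:equi} and the portmanteau theorem, for each $k$,
\[
\liminf_{\eta\to0}\nu\{\eta^{-2n}e_\eta\in I\}\ge\mu(U_1\cup\dots\cup U_k).
\]
Letting $k\to\infty$, the left-hand side is at least $\mu\{\E\in I\}$. This proves convergence in distribution. For $H(p)=|p|$, Corollary~\ref{cor:flat} gives $\Delta_\eta=(1+o(1))e_\eta$ uniformly on $\Sp$.

Now take $\nu=\sigma$ and pass to the limit in Proposition~\ref{prop:typical} and in Theorem~\ref{thm:flat} ($ii$), ($iii$). We get $\mu\{\E<\delta\}\le C\sqrt\delta$, $\mu\{\E>R\}\le CR^{1-n}$ and $\mu\{\E\ge2R\}\ge cR^{1-n}$, which gives ($i$).

If ($ii$) failed, there would be $R,\eta_1>0$ and a set of positive measure on which $\eta^{-2n}e_\eta\le R$ for all $\eta<\eta_1$. Choosing $\nu$ concentrated on this set, we would obtain $\mu\{\E>R\}=0$, contrary to ($i$).
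\end{proof}

\begin{remark}[Average loss]
By Theorem~\ref{thm:flat} ($ii$), the functions $\eta^{-2n}e_\eta$ are uniformly integrable when $n\ge3$. In that case
\[
\int_{\Sp}e_\eta\,d\sigma=\eta^{2n}\Big(\int_{\mathcal X}\E\,d\mu+o(1)\Big).
\]
For $n=2$ the function $\E$ is not integrable, and Theorem~\ref{thm:flat} shows that the average is comparable to $\eta^4|\log\eta|$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:periodic}}\label{sec:app}

We write $\D=\D(\Lambda)$ and $\E=\E(\Lambda)$. The energy of the graph of $Y$ is $\frac12\int|\dot Y|^2$. Recall that a bounded set meets only finitely many discs, and that their times are distinct.

\smallskip
\noindent\textbf{I. Joining two points.} Let $P,Q\notin\D$ with $P_1<Q_1$. We claim that a Lipschitz graph joins $P$ to $Q$ without meeting $\D$.

Consider the finitely many discs within distance $3$ of the segment $[P,Q]$. Around the time of each disc that meets the segment, choose a short subinterval of $(P_1,Q_1)$ containing the time of no other disc of this family. Take these intervals to be disjoint. On each of them, add to the segment a tent function of height $3$, in a fixed direction of $\R^{n-1}$, with its peak at the time of the disc. Since the discs have diameter $2$, the resulting graph misses $\D$.

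In particular, we can join $P$ to $P+\lambda$ for any $\lambda\in\Lambda$ with $\lambda_1>0$. Repeating this graph periodically gives a globally Lipschitz competitor in Definition~\ref{def:E}. Hence $\E<\infty$.

\smallskip
\noindent\textbf{II. A uniform bound.} For each $\tau>0$ there is $C_\tau$ with the following property. If $P$ and $Q$ are at distance at least $\tau$ from $\D$, then $Q$ can be joined to some point of $P+\Lambda$, with larger first coordinate, by a Lipschitz graph that misses $\D$ and has energy at most $C_\tau$.

Indeed, such a graph exists for each pair by Step I. Since $\D$ is closed, a small affine deformation of it works for all nearby pairs, with bounded energy. The claim follows because the points at distance at least $\tau$ from $\D$ form a compact subset of $\R^n/\Lambda$.

\smallskip
\noindent\textbf{III. Closing an almost minimizer.} Fix $\varepsilon\in(0,1/4)$ and let $S$ be large. Take a competitor $Y$ for $b_S(\Lambda)$ with energy at most $S\E+1$, and restrict it to $J=[t_0+1,t_0+S-1]$. Its graph touches finitely many discs, each on its rim. Choose a smooth function equal to $Y(\lambda_1)-\lambda'$ at the time of each of these discs, and add a small positive multiple of it to $Y$. The new graph is disjoint from $\D$. After approximation in $H^1$, we may thus assume that $Y$ is smooth on $J$, misses $\D$, and has energy at most $S\E+2$.

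The initial part of $J$ of length $\varepsilon S$ contains at least $\varepsilon S/2$ unit intervals with disjoint interiors. On one of them the energy is at most $B=2(\E+2)/\varepsilon$. Over that interval the graph has diameter at most $1+\sqrt{2B}$. So at most $N$ discs are within distance $1$ of this piece of the graph, where $N$ depends only on $\Lambda$ and $\varepsilon$. Some time in the interval differs by at least $\tau=1/(2N+2)$ from the times of all these discs. The corresponding point $P$ of the graph is at distance at least $\tau$ from $\D$. In the same way we find such a point $Q$ over the final part of $J$ of length $\varepsilon S$.

Follow the graph from $P$ to $Q$, join $Q$ to a point $P+\lambda$ by Step II, and repeat periodically. We obtain a Lipschitz graph that is invariant under translation by $\lambda$ and disjoint from $\D$. By periodicity, it has positive distance from $\D$. Its period satisfies $\lambda_1\ge(1-2\varepsilon)S-2$, so its mean energy is at most
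\[
\frac{S\E+2+C_\tau}{(1-2\varepsilon)S-2}.
\]
The constant $C_\tau$ does not depend on $S$. Choosing first $\varepsilon$ small and then $S$ large, this quantity is at most $\E+\delta$. \qed

\end{document}
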